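\documentclass[english]{amsart}

\usepackage{babel}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\PN}{{\mathbb P}}
\newcommand{\PF}{{\mathbb F}}
\newcommand{\KQ}{{\mathbb Q}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Bl}{{\rm Bl}}
\newcommand{\NE}{\overline{\rm NE}}
\newcommand{\mult}{{\rm mult}}
\newcommand{\lra}{\longrightarrow}

\numberwithin{equation}{section}
\newtheorem{stmt}[equation]{}
\newenvironment{lemma}{\begin{stmt}{\bf Lemma.}}{\end{stmt}}
\newenvironment{theorem}{\begin{stmt}{\bf Theorem.}}{\end{stmt}}
\newenvironment{theorem2}[1]{\begin{stmt}{\bf Theorem (#1).}}{\end{stmt}}
\newenvironment{proposition}{\begin{stmt}{\bf Proposition.}}{\end{stmt}}
\newenvironment{example}{\begin{stmt}{\bf Example.}\rm}{\end{stmt}}
\newenvironment{remark}{\begin{stmt}{\bf Remark.}\rm}{\end{stmt}}

\begin{document}

\title[Almost Fano threefolds with pseudo-index $>1$]{A short proof of
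the Picard number bound for almost Fano threefolds with pseudo-index $>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J30, 14J45, 14E30}
\maketitle

\section{Introduction}

\noindent By an {\em almost Fano} variety we mean a normal, Gorenstein,
complex projective variety $X$ with canonical singularities and with
$-K_X$ nef and big. The {\em degree} of a curve $C\subset X$ is
$-K_X.C$, and the {\em pseudo-index} $\iota_X$ is the least positive
degree of a rational curve. So $\iota_X>1$ says that no rational curve
has degree one. We write $\rho(X)$ for the Picard number.

\vspace{0.2cm}

\noindent {\sc The bound.}
The purpose of this note is to give a short proof of the following
theorem of Casagrande, Jahnke and Radloff.

\begin{theorem2}{\cite{CJR}}\label{main}
Every almost Fano threefold $X$ with $\iota_X>1$ satisfies
$\rho(X)\le 10$. One has $\rho(X)=10$ exactly when $X$ is smooth and is
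joined by finitely many flops to
$\Bl_{p_1,\dots,p_8}(\PN(\sO_{\PN_2}\oplus\sO_{\PN_2}(3)))$.

If moreover $-K_X$ is ample, then $\rho(X)\le 3$, and $\rho(X)=3$
exactly when $X\simeq\PN_1\times\PN_1\times\PN_1$.
\end{theorem2}

Here $\Bl_{p_1,\dots,p_8}$ stands for eight successive blowups of
points. As in the proof in \cite{CJR}, the points may be infinitely near.

The original proof rests on Prokhorov's bound $(-K_X)^3\le 72$ together
with its equality case \cite{Pr}, on the smoothing theorems of Namikawa
and Minagawa (\cite{Na}, \cite{Mi}), on the classification of smooth Fano
threefolds, and on the tables of \cite{JPR}. For the Fano case it also
uses Shokurov's theorem on the existence of lines, and the description of
singular Fano threefolds of high index or pseudo-index.

None of these results is needed here. We use the general theorems of Mori
theory \cite{KM}, the rational connectedness of $X$ \cite{Zh}, Cutkosky's
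description of extremal contractions \cite{Cu}, and classical facts on
rational surfaces. All of these enter the original proof as well.

\vspace{0.2cm}

\noindent {\sc The method.}
After a crepant modification, $X$ is obtained from a Mori fiber space by
blowing up smooth points, and each blowup lowers $(-K)^3$ by $8$. In
Picard number two, a linear relation between three divisors gives
$(-K)^3\le 56$ for everything but $\PN_1$-bundles
(Proposition~\ref{ranktwo}). Hence for $\rho(X)\ge 10$ the Mori fiber
space is a $\PN_1$-bundle $\PN(\sE)$ over a surface $S$. One may then take
$c_1(\sE)=-K_S$, and
\[\rho(X)+\tfrac18(-K_X)^3+c_2(\sE)=11.\]
Riemann--Roch on $S$ now forces $\sE\simeq\sO_S\oplus\sO_S(-K_S)$, which
yields both the bound and the equality case. The Fano case does not depend
on this. There we show that if $\rho\ge 3$, then every morphism from
$\PN_2$ to the threefold is constant, and this leaves only one
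possibility.

\vspace{0.2cm}

\noindent {\sc Earlier work.}
The reduction to blowups of points (Lemma~\ref{types}) and the flop of
Lemma~\ref{flop} come from \cite[\S 2]{CJR}; we include their proofs. The
computation in Proposition~\ref{ranktwo} follows the two-ray argument of
Lai \cite[\S\S 4, 5]{Lai}; see also \cite[\S 4]{Pr}. When a $K$-negative
divisorial contraction occurs, Lai quotes the bound $64$ in Picard number
one, whose Gorenstein case comes from smoothing and classification. We
avoid it by treating such a contraction in the same way as a fibration.
Finding sections of rank two bundles by Riemann--Roch is a classical
device; for (almost) Fano $\PN_1$-bundles see \cite{SW}, \cite[\S 5]{Pr},
\cite{JP} and \cite{KP}. The last two papers assume from the start that
$K$ is divisible by two, and the identity displayed above appears in that
setting in \cite{KP}. The arguments with extremal rays in
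Section~\ref{secfano} are of a familiar kind, compare
\cite[Proposition~12]{Ca} and \cite[Remark~4.1]{DN}. The generalized Mukai
conjecture, which contains the bound $\rho\le 3$ for smooth Fano
threefolds, is the subject of the recent preprint \cite{OA}; that work
concerns manifolds and is not used here.

\section{Contractions of almost Fano threefolds with pseudo-index $>1$}

\noindent If $X$ is almost Fano, then $\Pic(X)$ has rank $\rho(X)$, the
cone $\NE(X)$ is rational polyhedral, and each of its faces can be
contracted. By a {\em Mori contraction} we mean the contraction of a
$K_X$-negative extremal ray; there is always at least one. Projective
bundles parametrize quotients.

Call an almost Fano threefold {\em admissible} if it is terminal and
$\KQ$-factorial and has pseudo-index $>1$. Any almost Fano threefold $Y$
has a projective birational morphism
\begin{equation}\label{model}
\pi\colon X\lra Y,\qquad K_X=\pi^*K_Y,
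\end{equation}
with $X$ terminal and $\KQ$-factorial \cite[Theorems 6.23, 6.25]{KM}. A
curve of degree one in $X$ maps onto a curve of degree one, so $X$ is
admissible if $\iota_Y>1$. Moreover $\rho(X)>\rho(Y)$ unless $\pi$ is an
isomorphism.

A small $K$-trivial extremal ray of an admissible threefold can be flopped
\cite[\S 6.2]{KM}. The result is again admissible, with the same Picard
number and the same anticanonical model, because a curve of positive
degree keeps its degree under a flop.

\begin{theorem2}{\cite{Cu}, \cite[Lemma 5.1]{Ka}}\label{cutkosky}
Let $X$ be a projective Gorenstein threefold with terminal
$\KQ$-factorial singularities. Then every Weil divisor on $X$ is Cartier.
A birational Mori contraction of $X$ either is the blowup of a smooth
point or contracts a rational curve of degree one. A Mori contraction onto
a surface is a conic bundle with smooth base.
\end{theorem2}

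\begin{lemma}\label{types}
Let $X$ be admissible with $\rho(X)\ge2$. Every Mori contraction
$\phi\colon X\to Z$ is of one of the following types:
\begin{enumerate}
\item[(a)] $\phi$ is the blowup of a smooth point, $Z$ is admissible, and
$(-K_Z)^3=(-K_X)^3+8$;
\item[(b)] $Z$ is a curve, $\rho(X)=2$, and the general fiber is a smooth
del Pezzo surface;
\item[(c)] $Z$ is a smooth rational surface and $X=\PN(\sE)$ for a rank
two bundle $\sE$ on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\phi$ is birational, it is the blowup of a smooth point $p$ by
Theorem~\ref{cutkosky}. For a curve $C\subset Z$ with strict transform
$\tilde C$ we have
\begin{equation}\label{blowup}
-K_Z.C=-K_X.\tilde C+2\,\mult_p\,C.
\end{equation}
So $-K_Z$ is nef, and a curve of degree one in $Z$ would miss $p$ and have
degree one in $X$. This gives (a). If $Z$ is a curve we are in case (b),
since the singularities of $X$ are isolated. If $Z$ is a surface, the
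conic bundle $\phi$ has no singular fiber, as its components would have
degree one. The surface $Z$ is rational because $X$ is rationally
connected \cite{Zh}. Hence its Brauer group vanishes, and (c) follows.
\end{proof}

For a $\PN_1$-bundle $\phi\colon X=\PN(\sE)\to S$ over a smooth surface,
with tautological class $\xi$, we have
$-K_X=2\xi-\phi^*(K_S+c_1(\sE))$. It follows that
\begin{equation}\label{push}
(-K_X)^2.\phi^*\Gamma=-4K_S.\Gamma
\end{equation}
for every curve $\Gamma\subset S$. If $\Gamma$ is smooth and rational, and
$\Gamma_0$ is a minimal section of $\phi^{-1}(\Gamma)\simeq\PF_e$, then
\begin{equation}\label{section}
-K_X.\Gamma_0=\Gamma^2+2-e\equiv(K_S+c_1(\sE)).\Gamma\pmod 2.
\end{equation}

\section{Almost Fano threefolds with Picard number two}

\noindent We first recall the index bound of Kobayashi and Ochiai
\cite{KO}, in the form we need.

\begin{lemma}\label{index}
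Let $T$ be a terminal Fano variety of dimension $n$, and let
$-K_T\sim_{\KQ}aL$ with $L$ Cartier and $a\in\KQ$. Then $a\le n+1$.
\end{lemma}

\begin{proof}
Otherwise $L$ is ample, and Kawamata--Viehweg vanishing gives
$\chi(tL)=h^0(tL)=0$ for $t=-1,\dots,-n-1$. But $\chi(tL)$ is a
polynomial of degree $n$ in $t$.
\end{proof}

\begin{proposition}\label{ranktwo}
Let $X$ be admissible with $\rho(X)=2$. If $X$ has a Mori contraction of
type {\rm (a)} or {\rm (b)}, then $(-K_X)^3\le 56$.
\end{proposition}

\begin{proof}
Put $X_1=X$ and let $\phi_1\colon X_1\to Z_1$ be the given contraction,
with ray $R_1$. Let $R$ be the other extremal ray of $X$. If $R$ is small,
it is $K$-trivial by Lemma~\ref{types}. In this case let $X_2$ be the flop
of $R$, and let $R_2$ be the extremal ray of $X_2$ different from the
flopped one; it is $K$-negative. If $R$ is not small, put $X_2=X$ and
$R_2=R$. The contraction $\phi_2\colon X_2\to Z_2$ of $R_2$ is thus either
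a Mori contraction, or a crepant divisorial contraction of $X_2=X$.

We identify divisors on $X_1$ and $X_2$. The number $(-K)^2.G$ is the same
on both models, since a general pluri-anticanonical divisor misses the
flopping curves. To $\phi_i$ we attach a prime divisor $G_i$ and the
number $d_i=(-K)^2.G_i\ge0$. If $\phi_i$ is a Mori contraction, we also
attach a Fano variety $T_i$ and the number $\mu_i=\dim T_i+1$:
\[
\begin{array}{l|l|c|l|c}
\phi_i & G_i & d_i & T_i & \mu_i\\ \hline
\text{type (a)} & \text{exceptional divisor} & 4 & Z_i & 4\\
\text{type (b)} & \text{general fiber} & \le 9 & \text{general fiber} & 3\\
\text{type (c)} & \text{preimage of a line} & 12 & \text{fiber} & 2\\
\text{crepant} & \text{exceptional divisor} & 0 & &
\end{array}
\]
In type (c) we have $Z_i\simeq\PN_2$, and $d_i=12$ by \eqref{push}. In all
cases $G_i.R_i\le0$.

A nonzero effective divisor is positive on some extremal ray, so
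$G_1.R>0$. If $R$ is flopped, $G_1$ becomes negative on the flopped ray,
hence positive on $R_2$. Thus $G_1.R_2>0\ge G_2.R_2$ in any case. So the
effective divisors $G_1$ and $G_2$ are not proportional, and we can write
\[-K_X\sim_{\KQ}a_1G_1+a_2G_2,\qquad (-K_X)^3=a_1d_1+a_2d_2.\]

Let $\phi_i$ be a Mori contraction and $\{i,j\}=\{1,2\}$. Push the first
relation forward to $T_i$ in type (a), and restrict it to $T_i$ in types
(b) and (c). This kills $G_i$ and leaves $-K_{T_i}\sim_{\KQ}a_jL$, where
$L$ is Cartier by Theorem~\ref{cutkosky}. Therefore
\[a_j\le\mu_i\]
by Lemma~\ref{index}.

\vspace{0.2cm}

1.) Suppose that $\phi_2$ is a Mori contraction. Then
$(-K_X)^3\le\mu_2d_1+\mu_1d_2$. For the unordered pairs of types (a,a),
(a,b), (a,c), (b,b), (b,c), the right hand side is at most $32$, $48$,
$56$, $54$, $54$ respectively.

\vspace{0.2cm}

2.) Suppose that $\phi_2$ is crepant. As $G_1.R_2>0$, the Cartier divisor
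$G_1$ meets $G_2$ in a curve. This curve lies in $R_1$, because
$\phi_1(G_1)$ is a point. It is therefore not contracted by $\phi_2$, and
$\phi_2(G_2)$ is a curve. Let $H\subset X$ be the preimage of a general
hyperplane section of $Z_2$. Then $H$ is smooth, and $G_2|_H$ is a nonzero
reduced curve contracted by $\phi_2$. A component $C$ of it has $C^2<0$
and $K_H.C=0$. Hence $C^2=-2$ and $-2\le G_2.C<0$. From $K_X.C=0$ we get
\[a_1\,(G_1.C)=a_2\,(-G_2.C)\le2\mu_1.\]
Since $G_1.C\ge1$, we conclude that
$(-K_X)^3=a_1d_1\le2\mu_1d_1\le54$.
\end{proof}

\section{Almost Fano threefolds with high Picard number}

\noindent For a smooth projective surface $S$ put
\[P_S=\PN(\sO_S\oplus\sO_S(-K_S)).\]
This is the total space of $\sO_S(-K_S)=\bigwedge^2T_S$, completed by a
section $\Sigma_\infty$. The class $-K_{P_S}=2\xi$ is trivial on
$\Sigma_\infty$ and restricts to $-2K_S$ on the zero section $\Sigma_0$.

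\begin{proposition}\label{ten}
Let $X$ be admissible with $\rho(X)\ge10$. Then $\rho(X)=10$, and $X$ is
obtained by successive blowups of points from $P_S$, where $S$ is a smooth
surface with $-K_S$ nef and big. In particular $X$ is smooth.
\end{proposition}

\begin{proof}
Starting from $X$, perform contractions of type (a) as long as there is
one and the Picard number is at least three. After $m\ge0$ steps we reach
an admissible threefold $Z$. Let $\phi\colon Z\to S$ be a Mori
contraction. If $\rho(Z)\ge3$, then $\phi$ is of type (c) by construction.
If $\rho(Z)=2$, then $m\ge8$ and $(-K_Z)^3>64$, so $\phi$ is of type (c)
by Proposition~\ref{ranktwo}. Thus $Z=\PN(\sE)$ over a smooth rational
surface $S$.

We claim that $K_S+c_1(\sE)$ is divisible by two. The lattice $\Pic(S)$ is
unimodular, so by \eqref{section} it suffices to generate it by smooth
rational curves $\Gamma$ for which $\Gamma_0$ has even degree. If
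$S\not\simeq\PN_2$, then $S$ is a blowup of some $\PF_n$. We take the
strict transform of a minimal section and the components of the fibers
over $\PN_1$. These curves have $\Gamma^2\le0$, so the degree of
$\Gamma_0$ is at most $2$, and hence is $0$ or $2$. If $S\simeq\PN_2$,
then $m>0$. Let $p\in Z$ be the first center of $X\to Z$, and let $\Gamma$
be a line through $\phi(p)$. If the degree $3-e$ of $\Gamma_0$ were odd,
then $e=0$. We could then choose $\Gamma_0$ through $p$, and its strict
transform in the admissible threefold $\Bl_p(Z)$ would have degree one.
This proves the claim.

After a twist we may therefore assume $c_1(\sE)=-K_S$. Then $-K_Z=2\xi$,
so $\sE$ is nef and $(-K_Z)^3=8(K_S^2-c_2(\sE))$. As $\rho(S)=10-K_S^2$,
we obtain
\begin{equation}\label{eleven}
0<\tfrac18(-K_X)^3=K_S^2-c_2(\sE)-m=11-\rho(X)-c_2(\sE).
\end{equation}
In particular $c_2(\sE)\le0$. Since $\sE^*\simeq\sE\otimes\sO_S(K_S)$,
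Serre duality and Riemann--Roch give
\[2h^0(\sE^*)=h^0(\sE^*)+h^2(\sE^*)\ge\chi(\sE^*)=2-c_2(\sE)>0.\]
So there is a nonzero map $s\colon\sE\to\sO_S$. If $s$ vanished at some
point, then on the normalization of a general curve through that point the
nef bundle $\sE$ would have a quotient line bundle of negative degree.
Hence $s$ is surjective, and we have an exact sequence
\[0\lra\sO_S(-K_S)\lra\sE\lra\sO_S\lra0.\]
Thus $c_2(\sE)=0$, and \eqref{eleven} shows that $\rho(X)=10$ and
$K_S^2>0$. By \eqref{push}, $-K_S$ is nef. So $H^1(S,-K_S)=0$ by
Kawamata--Viehweg vanishing, and the sequence splits.
\end{proof}

It remains to replace $S$ by $\PN_2$.

\begin{lemma}\label{flop}
Let $q\in S$, let $S'=\Bl_q(S)$, and let $p\in\Sigma_0\subset P_S$ be the
point over $q$. Then $\Bl_p(P_S)$ and $P_{S'}$ differ by a flop.
\end{lemma}

\begin{proof}
The differential of $S'\to S$ identifies the two threefolds over
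$S\setminus\{q\}$. Take local coordinates $x,y$ at $q$, and the fiber
coordinate $t$ given by $\partial_x\wedge\partial_y$. On one chart of $S'$
the differential reads $(x,y',t')\mapsto(x,xy',xt')$, and symmetrically on
the other. So near $q$ both threefolds are toric, with the same rays
$e_1$, $e_2$, $\pm e_3$ and $v=e_1+e_2+e_3$. Both fans contain the cones
$\langle e_i,v,e_3\rangle$, $i=1,2$. The remaining maximal cones are
\[\langle e_1,e_2,v\rangle,\ \langle e_1,e_2,-e_3\rangle
\ \text{ for }\Bl_p(P_S),\qquad
\langle e_1,v,-e_3\rangle,\ \langle e_2,v,-e_3\rangle
\ \text{ for }P_{S'}.\]
As $e_1+e_2=v+(-e_3)$, this is Atiyah's flop. It takes place over the
common relative anticanonical model of the two threefolds over $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, almost Fano case.]
Suppose that $\rho(X)\ge10$. The admissible model \eqref{model} of $X$ has
Picard number $10$ by Proposition~\ref{ten}, so it is isomorphic to $X$.
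Hence $\rho(X)=10$, the threefold $X$ is smooth, and there is a sequence
of blowups of points $X\to P_S$ with $-K_S$ nef and big.

Let $Z$ be any threefold in this sequence. By \eqref{blowup} no center
lies on a curve of degree zero, so $X\to Z$ is an isomorphism over a
neighborhood of each such curve. A flop $Z\dashrightarrow Z^+$ therefore
lifts to a flop $X\dashrightarrow X^+$, where $X^+$ is obtained from $Z^+$
by the same blowups. Combined with Lemma~\ref{flop}, this allows two
moves, each at the cost of one flop of $X$:
\begin{enumerate}
\item[(i)] we may replace $S$ by the contraction of a $(-1)$-curve;
\item[(ii)] if the first center $p\in P_S$ lies on $\Sigma_0$, over
$q\in S$, we may replace $S$ by $\Bl_q(S)$.
\end{enumerate}

The surface $S$ has a birational morphism to $\PN_2$, unless it is
$\PN_1\times\PN_1$ or $\PF_2$. In these two cases $\rho(P_S)=3$, so there
is a first center $p$, lying over some $q\in S$. Curves in $\Sigma_\infty$
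have degree zero, so $p\notin\Sigma_\infty$. Since $-K_S$ is globally
generated, translation by a section of $-K_S$ moves $p$ to $\Sigma_0$. If
$S=\PF_2$, then $q$ is not on the $(-2)$-curve, whose copy in $\Sigma_0$
has degree zero. So in both cases $\Bl_q(S)$ has a birational morphism to
$\PN_2$, and we apply (ii).

Repeated use of (i) now leads to $S=\PN_2$, and the number of blowups is
$\rho(X)-2=8$. The converse holds because flops preserve the Picard
number.
\end{proof}

\begin{example}
As noted in \cite{CJR}, the bound is attained by $P_S$ for a del Pezzo
surface $S$ of degree one. Indeed $-K_{P_S}=2\xi$ is nef, its cube is $8$,
and $\rho(P_S)=10$.
\end{example}

\section{The Fano case}\label{secfano}

\noindent In this section $Y$ is a Gorenstein Fano threefold with
canonical singularities, $\iota_Y>1$ and $\rho(Y)\ge3$. It need not be
$\KQ$-factorial. We fix $\pi\colon X\to Y$ as in \eqref{model}, so that
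$X$ is admissible.

\begin{lemma}\label{fiber}
No Mori contraction of $Y$ is birational.
\end{lemma}

\begin{proof}
Suppose that $f\colon Y\to Y'$ is a birational Mori contraction, with ray
$R$. We first show:
\begin{equation}\label{claim}
\text{$f$ maps some nonzero effective Cartier divisor $D_Y$ to a finite set.}
\end{equation}
Run the minimal model program of $X$ over $Y'$. By Lemma~\ref{types} it is
a sequence $g\colon X\to X'$ of contractions of type (a). At the end
$K_{X'}$ is nef over $Y'$ and $-K_{X'}$ is nef, so $K_{X'}$ is numerically
trivial over $Y'$. The divisor $D=K_X-g^*K_{X'}$ is effective and has
finite image in $Y'$, and $D.C=K_X.C$ for every curve $C$ contracted by
$f\circ\pi$. Taking for $C$ a curve that dominates a curve in $R$, we see
that $D\ne0$. Moreover $D$ is numerically trivial over $Y$. By the
relative base point free theorem, a multiple of $D$ is the pullback of an
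effective Cartier divisor $D_Y$. This proves \eqref{claim}.

Choose an extremal ray $R'$ of $Y$ with $D_Y.R'>0$, and let
$f'\colon Y\to W$ be its contraction. As $D_Y.R<0$, we have $R'\neq R$.
All curves of $D_Y$ lie in $R$, so $f'$ contracts none of them. A surface
mapped to a point by $f'$ would meet $D_Y$, and the intersection would
contain a curve. So there is no such surface, and by \eqref{claim}, applied
to $f'$, the map $f'$ is not birational. Every fiber of $f'$ then contains
a curve, and so meets $D_Y$. Thus $f'(D_Y)=W$, which gives $\rho(W)\le1$
and $\rho(Y)\le2$, a contradiction.
\end{proof}

\begin{lemma}\label{noplane}
We have $\rho(Y)=3$, and every morphism $\PN_2\to Y$ is constant.
\end{lemma}

\begin{proof}
Let $Y\to B$ be the contraction of a two-dimensional face $R_1+R_2$ of
$\NE(Y)$. It factors through the contraction $Y\to W$ of $R_1$. By
Lemma~\ref{fiber}, $\dim W\le2$ and the curves in $R_2$ cover $Y$. Their
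images are curves which cover $W$ and are contracted in $B$. Hence
$\dim B\le1$ and $\rho(Y)=\rho(B)+2\le3$.

So $\NE(Y)$ has dimension three, and its two-dimensional faces have only
the origin in common. Any morphism from $\PN_2$ to a curve is constant.
Given a morphism $\PN_2\to Y$, the pushforward of a line therefore lies in
all these faces. It is thus zero, and the morphism is constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, Fano case.]
We have to show that $Y\simeq\PN_1\times\PN_1\times\PN_1$. Take a Mori
contraction $\phi\colon X\to S$. It is not of type (a): lines in the
exceptional plane have degree two, so $\pi$ would be nonconstant on that
plane, against Lemma~\ref{noplane}. Since $\rho(X)\ge3$, we get
$X=\PN(\sE)$ over a smooth rational surface $S$ with $\rho(S)\ge2$.

Suppose that $\Gamma\subset S$ is a $(-1)$-curve. By \eqref{section},
$\Gamma_0$ has degree $1-e$, so $e=1$. Then $\pi$ contracts the minimal
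section of $\phi^{-1}(\Gamma)\simeq\PF_1$ but not its fibers. It induces a
nonconstant morphism $\PN_2\to Y$, which is again impossible.

Hence $S\simeq\PF_n$ for some $n$. Then $\rho(X)=3=\rho(Y)$, so
$X\simeq Y$, and all rational curves in $X$ have degree at least two. Now
\eqref{section} gives $0\le e\le\Gamma^2$ for every smooth rational curve
$\Gamma\subset S$. Therefore $S\simeq\PN_1\times\PN_1$, and after a twist
$\sE$ is trivial on all the fibers of both projections. It is then the
pullback of a bundle on the first factor. That bundle is trivial, as one
sees on a fiber of the second projection. So $Y\simeq S\times\PN_1$.
\end{proof}

\end{document}
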